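\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremGG}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{A short proof of noiseless regularisation by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

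\begin{abstract}
Galeati and Gubinelli proved that almost every H\"older perturbation, in the
sense of prevalence, makes an ODE with distributional drift well posed, with a
regular flow. We derive all parts of their theorem from one discrete martingale
estimate and the contraction principle. The transverse measure is a random
series with one layer for each frequency block of the drift, chosen so that the
layer makes the block exactly centred. The same argument gives one more
derivative of the flow than the original theorem.
\end{abstract}

\section{Introduction}

Let $b\in B^\alpha_{\infty,\infty}(\R^d;\R^d)$, $\alpha<1$, be a compactly
supported distribution. For a continuous path $w$ consider
\begin{equation}\label{ode}
 x_t=x_0+\int_0^t b(x_r)\dd r+w_t,\qquad t\in[0,1].
\end{equation}
Any other bounded time interval reduces to $[0,1]$ by rescaling. We write
$f_{s,t}=f_t-f_s$, denote the $\gamma$-H\"older seminorm in time by
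$[f]_\gamma$, and put $C^\delta=C^\delta([0,1];\R^d)$. The space $C^n_x$
consists of the maps on $\R^d$ with bounded continuous derivatives of orders
$0,\dots,n$.

Following \cite{CG,GG}, define the averaged field
$(T^wb)_t=\int_0^t b(\cdot+w_r)\dd r$. When $T^wb\in C^\gamma_tC^1_x$ for some
$\gamma>1/2$, equation \eqref{ode} means that $\theta=x-w$ starts at $x_0$ and
satisfies
\begin{equation}\label{yde}
 \theta_{s,t}=\int_s^t T^wb(\mathrm dr,\theta_r)
 :=\lim\sum_i (T^wb)_{t_i,t_{i+1}}(\theta_{t_i})\qquad(s<t).
\end{equation}
The limit is over partitions of $[s,t]$ with mesh tending to zero. We call
$\theta$ a \emph{solution} if it is $\frac12$-H\"older and satisfies
\eqref{yde}. In \cite{GG} solutions are required to be $\gamma$-H\"older. We
prove existence in that class and uniqueness in the larger one.

A Borel set $\mathcal G\subset C^\delta$ is \emph{prevalent} if there is a
random element $W$ of $C^\delta$, with tight law, such that
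$\mathbb P(\varphi+W\in\mathcal G)=1$ for every $\varphi\in C^\delta$. The law
of $W$ is called a transverse measure. A property holds for \emph{almost every}
(a.e.) $w$ if it holds on a prevalent set. Countable intersections of prevalent
sets are prevalent \cite{HSY}.

\begin{theoremGG}[Galeati--Gubinelli {\cite[Theorem 1]{GG}}]
Let $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\delta<(2-2\alpha)^{-1}$, then for a.e.\ $w\in C^\delta$ one has
$T^wb\in C^\gamma_tC^1_x$ for some $\gamma>1/2$, and \eqref{ode} has a solution
for every $x_0$.
\item[(ii)] If $\delta<(2-2\alpha)^{-1}$ and $x_0$ is fixed, then the solution
is unique for a.e.\ $w\in C^\delta$.
\item[(iii)] If $\delta<(4-2\alpha)^{-1}$, then for a.e.\ $w\in C^\delta$ the
equation is well posed and has a locally $C^1$ flow.
\item[(iv)] If $\delta<(2n-2\alpha)^{-1}$, then for a.e.\ $w\in C^\delta$ the
flow is locally $C^{n-1}$.
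\item[(v)] For a.e.\ $w\in C^0$ the equation has a smooth flow.
\end{enumerate}
\end{theoremGG}

We prove the following single statement.

\begin{theorem}\label{main}
Let $n\ge1$ be an integer, and let $\delta\ge0$ and $\gamma\in(\frac12,1)$
satisfy $\delta(n-\alpha)<1-\gamma$. For a.e.\ $w\in C^\delta$:
\begin{enumerate}
\item[(a)] $T^wb\in C^\gamma_tC^n_x$.
\item[(b)] There are $C^n$ diffeomorphisms $\Phi_t$ of $\R^d$, with
$\Phi_0=\id$ and $\Phi-\id\in C^\gamma_tC^n_x$, such that for all $s\in[0,1]$
and $a\in\R^d$ the path $t\mapsto\Phi_t(\Phi_s^{-1}(a))$ is the unique solution
of \eqref{yde} on $[s,1]$ with $\theta_s=a$.
\end{enumerate}
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem A]
A suitable $\gamma$ exists whenever $\delta<(2n-2\alpha)^{-1}$. The case $n=1$
gives (i), (ii) and (iii). The general case gives (iv), with $C^n$ in place of
$C^{n-1}$. For (v), take $\delta=0$ and $\gamma=3/4$, and intersect the
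prevalent sets over all $n$. By uniqueness, $\Phi$ does not depend on $n$.
\end{proof}

\paragraph{Previous proofs.}
The proof in \cite{GG} builds on Catellier--Gubinelli \cite{CG} and takes $W$
to be a fractional Brownian motion (fBm). It has three parts. The regularity of
$T^wb$ comes from an It\^o--Tanaka formula, derived from the Clark--Ocone
formula, and from stochastic integration in Banach spaces. Statement (ii) comes
from Girsanov's theorem for fBm, which needs fractional calculus and exponential
moments. The flow comes from the theory of nonlinear Young equations, including
variational equations of every order; see also \cite{HP,Gal}.

L\^e's stochastic sewing lemma \cite{Le} gives another route to the
probabilistic estimates. Using refinements of it, Galeati and Gerencs\'er
\cite{GaGe} avoid Girsanov's theorem. For fBm of index $H$ and drifts in
$L^2_tC^\alpha_x$ with $\alpha>1-1/(2H)$, they prove path-by-path uniqueness and
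construct a $C^1$ flow. They proceed through a priori estimates for solutions,
exponential moments of additive functionals, stability estimates, and the
construction of a semiflow which is then shown to be differentiable. Applied to
$b(\cdot+\varphi_t)$, their result contains the substance of the case $n=1$ of
Theorem~\ref{main}, so we do not claim that case as a new result. See
\cite{BLM} for recent work in this direction.

\paragraph{What is new.}
The contribution is the proof. Prevalence leaves us free to choose $W$. We
choose it so that each frequency block of $b$ can be estimated by a finite sum
of martingale differences. We estimate the block only along finitely many
classical solutions of the ODE driven by the lower blocks
(Section~\ref{sec:prob}). A contraction argument on nested balls then produces
the flow, and Cauchy's inequalities produce all its derivatives at once
(Section~\ref{sec:det}).

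There is no fBm, stochastic integral, stochastic sewing, change of measure or
exponential moment. We use no solution theory for Young equations and no
higher variational equations, and there are no cases according to the values
of $\alpha$ and $\delta$. Beyond classical ODE theory and complex analysis, the
inputs are the textbook inequalities of Section~\ref{sec:tools}. The extra
derivative in (iv) is a by-product.

Several ingredients have precedents. Martingale estimates for averaged drifts
go back to Davie \cite{Da}. Deducing uniqueness from a regular flow is
Shaposhnikov's argument \cite{Sh}. Obtaining finite smoothness from analytic
approximations on shrinking complex domains is familiar from KAM theory
\cite{Ze}. Cancellations due to independent layers with finite range of
dependence are exploited in \cite{CHR}, where the randomness is in the vector
field.

\section{Standard tools}\label{sec:tools}

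Constants implicit in $\lesssim$ may depend on $b$, $d$, the exponents, the
order of differentiation and the fixed cut-off functions. They never depend on
frequency levels, times or starting points.

\paragraph{Frequency blocks (see \cite[Chapter 2]{BCD}).}
Let $K$ be a real even Schwartz function whose Fourier transform equals $1$ for
$|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. For $j\ge0$ put
\[
 K_j=2^{jd}K(2^j\cdot),\qquad b_{<j}=K_j*b,\qquad b_j=b_{<j+1}-b_{<j}.
\]
The spectrum of $b_j$ lies in $\{2^j\le|\zeta|\le2^{j+2}\}$. The assumption
$b\in B^\alpha_{\infty,\infty}$ means that $b_{<0}$ is bounded and
$\|b_j\|_{L^\infty}\lesssim2^{-\alpha j}$. Since $b$ is a compactly supported
distribution and $K$ is Schwartz, for every $N$,
\begin{equation}\label{decay}
 |b_{<j}(x)|\le C_N\bigl(2^j\dist(x,\supp b)\bigr)^{-N}
 \qquad\text{if }\dist(x,\supp b)\ge1.
\end{equation}
Hence $\|b_j\|_{L^p}\lesssim2^{-\alpha j}$ for all $p\in[1,\infty]$.

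If $g\in L^p$ has spectrum in $\{|\zeta|\le2^{j+2}\}$, then $g=K_{j+3}*g$. The
kernel $K$ is entire, and the functions $K(\cdot+iy)$, $|y|\le8$, are bounded in
the Schwartz class. So $g$ is entire and satisfies Bernstein's inequalities
\begin{equation}\label{bern}
 \|\nabla g\|_{L^p}\lesssim2^j\|g\|_{L^p},\qquad
 \sup_{|\im z|\le2^{-j}}|\nabla^kg(z)|\lesssim2^{(k+d/p)j}\|g\|_{L^p}.
\end{equation}
Taking $p=\infty$, summing over blocks and using $\alpha<1$, we get
\begin{equation}\label{low}
 \sup_{|\im z|\le2^{-j}}|\nabla b_{<j}(z)|\lesssim2^{(1-\alpha)j}.
\end{equation}

\paragraph{Young's estimate.}
This is the estimate that gives \eqref{yde} a meaning \cite{Yo,CG}.

\begin{lemma}\label{young}
Let $\gamma>1/2$ and let $v$ be a $\frac12$-H\"older path. Suppose that
$|A_{s,t}(y)-A_{s,t}(y')|\le L|t-s|^\gamma|y-y'|$ for all $s<t$ and all $y,y'$
in the range of $v$. Then the limit of Riemann sums
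$\int_s^tA(\mathrm dr,v_r)$ exists, and
\[
 \Bigl|\int_s^tA(\mathrm dr,v_r)-A_{s,t}(v_s)\Bigr|
 \lesssim L[v]_{1/2}|t-s|^{\gamma+1/2}.
\]
If $A_{s,t}(y)=\int_s^tf(r,y)\dd r$, with $f$ measurable, locally bounded and
continuous in $y$, then this integral equals $\int_s^tf(r,v_r)\dd r$.
\end{lemma}

\begin{proof}
In a partition of $[s,t]$ with $N$ interior points, one of these points has its
two neighbours at most $2|t-s|/N$ apart. Deleting it changes the Riemann sum by
at most $L[v]_{1/2}(2|t-s|/N)^{\gamma+1/2}$. This is summable in $N$, so the
bound holds for every Riemann sum. Applying it on each interval of a partition
$\Pi$ shows that refining $\Pi$ changes the sum by $O(|\Pi|^{\gamma-1/2})$.
Thus the sums converge. The last claim follows by dominated convergence.
\end{proof}

\paragraph{Two probabilistic inequalities.}
Let $2\le p<\infty$. \emph{Burkholder's inequality} \cite{Bu} states that
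$\E|\sum_kY_k|^p\lesssim\E(\sum_k|Y_k|^2)^{p/2}$ for a finite martingale
difference sequence in $\R^d$. \emph{Kolmogorov's criterion}
\cite[Theorem I.2.1]{RY} states that if a continuous Banach-valued process $G$
on $[0,1]$ satisfies $\E\|G_{s,t}\|^p\le c\,|t-s|^{\gamma p+2}$ for all $s<t$,
then $\E[G]_\gamma^p\lesssim c$.

\section{Almost every path is good}\label{sec:prob}

Since $\delta(n-\alpha)<1-\gamma$, we can fix $\kappa>0$ and $\sigma>n$ with
\begin{equation}\label{param}
 \kappa\delta<1,\qquad \varepsilon:=\kappa(1-\gamma)-(\sigma-\alpha)>0.
\end{equation}
Fix also an integer $M\ge\max(\kappa,\sigma)$.

Let $j\ge1$, and let $(u,a)\in2^{-Mj}\Z^{1+d}$ satisfy $0\le u\le1$ and
$|a|\le j$. The \emph{test path of level $j$} starting from $(u,a)$ is the
continuous path $\theta$ given by
\[
 \theta_t=a\ \text{ on }[0,u],\qquad
 \dot\theta_t=b_{<j}(\theta_t+w_t)\ \text{ on }(u,1].
\]
This is a classical ODE with a bounded Lipschitz field. There are
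$\lesssim2^{(M+1)(d+1)j}$ test paths of level $j$. The zero path is one of
them: take $(u,a)=(1,0)$.

\begin{definition}
A path $w$ is \emph{good} if, for all sufficiently large $j$ and every test
path $\theta$ of level $j$, the function
$G_t(y)=\int_0^tb_j(y+\theta_r+w_r)\dd r$ satisfies
\begin{equation}\label{good}
 \|G_{s,t}\|_{L^\infty(\R^d)}\le2^{-\sigma j}|t-s|^\gamma
 \qquad(0\le s<t\le1).
\end{equation}
\end{definition}

\begin{proposition}\label{prob}
The good paths form a prevalent subset of $C^\delta$.
\end{proposition}

\begin{proof}
For fixed $(j,u,a)$ the test path depends continuously on $w$ in the uniform
norm, so \eqref{good} is a closed condition on $w$. Hence the set of good paths
is Borel.

\medskip\noindent\emph{Step 1: the random path.}
Let $\psi\ne0$ be a smooth real even function supported in $\{|\zeta|<1/4\}$.
Let $\xi$ be a random vector with density proportional to $\hat\psi^2$. It has
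moments of all orders. Its characteristic function is a multiple of
$\psi*\psi$, so it vanishes for $|\zeta|\ge1/2$. Since $b_j$ has no frequencies
in $\{|\zeta|<2^j\}$,
\begin{equation}\label{centred}
 \E\,b_j(y+2^{-j}\xi)=0\qquad\text{for all }y\in\R^d.
\end{equation}
Let $\Lambda:\R\to[0,1]$ be smooth, supported in $(-1,1)$ and equal to $1$ on
$[-\frac12,\frac12]$. With independent copies $\xi_{j,k}$ of $\xi$, set
\[
 W_t=\sum_{j\ge1}2^{-j}\sum_{k\ge0}\xi_{j,k}\,\Lambda(t/h_j-k),
 \qquad h_j=2^{-\kappa j}.
\]
On $[0,1]$ the $j$th layer has at most $3/h_j$ nonzero terms, and at most two
of them overlap at any time. Its $C^\delta$ norm is therefore
$\lesssim2^{-j}h_j^{-\delta}\max_k|\xi_{j,k}|$, with the maximum over these
terms. The expectation of this is $\lesssim2^{-j}h_j^{-\delta-1/p}$ for each
$p<\infty$, which is summable for large $p$ because $\kappa\delta<1$. So the
series converges almost surely in a separable closed subspace of $C^\delta$,
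and the law of $W$ is tight.

Fix $\varphi\in C^\delta$ and put $w=\varphi+W$. We show that $w$ is almost
surely good.

\medskip\noindent\emph{Step 2: square-root cancellation.}
Fix $(j,u,a)$, with its test path $\theta$ and function $G$, and fix $s<t$.
Write $h=h_j$ and $\xi_k=\xi_{j,k}$. Let $\tn{\cdot}$ be the norm of
$L^p(\Omega\times\R^d)$, where $2\le p<\infty$. Split $[s,t]$ into the intervals
\[
 I_k=[s,t]\cap[(k-\tfrac12)h,(k+\tfrac12)h],\qquad k\ge0.
\]
Let $\tilde w^k$ and $\tilde\theta^k$ be what $w$ and $\theta$ become when
$\xi_k$ is replaced by $0$. They do not depend on $\xi_k$, and
$w=\tilde w^k+2^{-j}\xi_k$ on $I_k$.

The paths $w$ and $\tilde w^k$ agree until time $(k-1)h$ and differ by at most
$2^{-j}|\xi_k|$ afterwards. By \eqref{low} and \eqref{param}, the Lipschitz
constant of $b_{<j}$ is $L\lesssim2^{(1-\alpha)j}\le h^{-1/2}$. Gronwall's
inequality gives
\[
 |\theta_r-\tilde\theta^k_r|\le(e^{2Lh}-1)\,2^{-j}|\xi_k|
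 \lesssim h^{1/2}2^{-j}|\xi_k|\qquad(r\in I_k).
\]
Put
\[
 Y_k(y)=\int_{I_k}b_j\bigl(y+\tilde\theta^k_r+\tilde w^k_r+2^{-j}\xi_k\bigr)\dd r.
\]
Since $\|\nabla b_j\|_{L^p}\lesssim2^j2^{-\alpha j}$, it follows that
\begin{equation}\label{error}
 \tn{G_{s,t}-\textstyle\sum_kY_k}\lesssim2^{-\alpha j}h^{1/2}|t-s|.
\end{equation}

Let $\cF_k$ be generated by $\xi_0,\dots,\xi_k$ and by all variables in the
layers other than $j$. The variable $Y_k(y)$ is $\cF_{k+1}$-measurable, because
the bumps with index at least $k+2$ vanish until time $(k+1)h$. Integrating out
$\xi_k$ alone and using \eqref{centred} gives $\E[Y_k(y)\mid\cF_{k-1}]=0$. Thus
the $Y_k(y)$ with $k$ even form a martingale difference sequence, and so do
those with $k$ odd. Apply Burkholder's inequality to each, integrate in $y$,
and use the triangle inequality in $L^{p/2}$:
\[
 \tn{\textstyle\sum_kY_k}^2\lesssim\sum_k\tn{Y_k}^2
 \lesssim2^{-2\alpha j}\sum_k|I_k|^2\le2^{-2\alpha j}h|t-s|.
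\]
Together with \eqref{error} and the trivial bound
$\tn{G_{s,t}}\le\|b_j\|_{L^p}|t-s|$, this yields
\begin{equation}\label{moment}
 \tn{G_{s,t}}\lesssim2^{-\alpha j}\min\bigl\{|t-s|,\,(h|t-s|)^{1/2}\bigr\}
 \le2^{-\alpha j}h^{1-\beta}|t-s|^\beta\qquad(\tfrac12\le\beta\le1).
\end{equation}

\medskip\noindent\emph{Step 3: a union bound.}
Take $p$ large and $\beta=\gamma+2/p\le1$. The spectrum of $G_{s,t}$ is
contained in that of $b_j$, so \eqref{bern} and \eqref{moment} give
\[
 \E\|G_{s,t}\|_{L^\infty}^p
 \lesssim2^{dj}\,2^{-\alpha pj}\,h^{(1-\gamma)p-2}\,|t-s|^{\gamma p+2}
 =2^{-\sigma pj}\,2^{(d+2\kappa-\varepsilon p)j}\,|t-s|^{\gamma p+2}.
\]
By Kolmogorov's criterion and Markov's inequality, \eqref{good} fails with
probability $\lesssim2^{(d+2\kappa-\varepsilon p)j}$. For large $p$ this is
summable over all test paths of all levels. The Borel--Cantelli lemma completes
the proof.
\end{proof}

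\section{Good paths regularise}\label{sec:det}

Theorem~\ref{main} follows from Proposition~\ref{prob} and the next statement,
which is deterministic.

\begin{proposition}\label{det}
If $w$ is good, then (a) and (b) of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
Apply \eqref{good} to the zero test path. By \eqref{bern},
$\|T^wb_j\|_{C^\gamma_tC^n_x}\lesssim2^{(n-\sigma)j}$ for large $j$. As
$\sigma>n$,
\begin{equation}\label{conv}
 T^wb_{<m}\longrightarrow T^wb\quad\text{in }C^\gamma_tC^n_x,
\end{equation}
which proves (a).

For (b), choose $R$ with $|x|+\|w\|_\infty+2\le R$ for all $x\in\supp b$. Let
$J>R+1$ be an integer such that \eqref{good} holds at all levels $j\ge J$. The
constants in $\lesssim$ do not depend on $J$, and we take $J$ as large as they
require. Divide $[0,1]$ into intervals of length $2^{-MJ}$, and let
$I=[u,u+2^{-MJ}]$ be one of them. We work in the Banach space
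\[
 X=C^\gamma(I;\C^d),\qquad\|v\|=|v_u|+[v]_\gamma.
\]
This norm dominates $\sup|v|$ and $[v]_{1/2}$. We identify points of $\C^d$
with constant paths. Since $b_j$ and $b_{<j}$ are entire, the formulas
\[
 F_j(\theta)_t=\int_u^tb_j(\theta_r+w_r)\dd r,\qquad
 F_{<j}(\theta)_t=\int_u^tb_{<j}(\theta_r+w_r)\dd r
\]
define holomorphic maps $X\to X$. By classical ODE uniqueness, for $z\in\C^d$
the map $z+F_{<j}$ has at most one fixed point. We call it $\theta^j(z)$ when it
exists. For real $z$ it exists and is real.

Fix $a\in\R^d$ with $|a|<J-1$. For $j\ge J$ let $a_j$ be a point of
$2^{-Mj}\Z^d$ nearest to $a$, so that $|a_j-a|\lesssim2^{-\sigma j}$ and
$|a_j|\le j$. Then $\bar\theta^j:=\theta^j(a_j)$ is the restriction to $I$ of a
test path of level $j$. Put
\[
 B_j=\{\theta\in X:\|\theta-\bar\theta^j\|\le2^{-j}\}.
\]

\medskip\noindent\emph{Step 1: each block is small on its own ball.}
We claim that, for $j\ge J$,
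\begin{equation}\label{small}
 \sup_{B_j}\|F_j\|\lesssim2^{-\sigma j},\qquad
 \sup_{B_j}\|DF_j\|\lesssim2^{(1-\sigma)j},\qquad
 \sup_{B_J}\|DF_{<J}\|\lesssim2^{(1-\sigma)J}.
\end{equation}
Let $G$ be the function associated with the test path $\bar\theta^j$. By
\eqref{good} and \eqref{bern},
\[
 |\nabla^kG_{s,t}(y)|\lesssim2^{(k-\sigma)j}|t-s|^\gamma
 \qquad(y\in\C^d,\ |y|\le2^{-j},\ k=0,1,2).
\]
Let $\theta=\bar\theta^j+v\in B_j$. Lemma~\ref{young}, applied to $\nabla^kG$
and $v$, gives
\[
 \Bigl|\int_s^t\nabla^kb_j(\theta_r+w_r)\dd r\Bigr|
 \lesssim2^{(k-\sigma)j}\bigl(1+2^j\|v\|\bigr)|t-s|^\gamma
 \lesssim2^{(k-\sigma)j}|t-s|^\gamma\qquad(k=0,1).
\]
The case $k=0$ is the first bound in \eqref{small}. The case $k=1$ says that
$V_t=\int_u^t\nabla b_j(\theta_r+w_r)\dd r$ has
$[V]_\gamma\lesssim2^{(1-\sigma)j}$. Now
$DF_j(\theta)\eta=\int_u^\cdot\dot V_r\eta_r\dd r$, so Lemma~\ref{young} with
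$A_t(y)=V_ty$ gives $\|DF_j(\theta)\eta\|\lesssim[V]_\gamma\|\eta\|$. This is
the second bound. Finally, paths in $B_J$ have imaginary part at most $2^{-J}$.
So on $B_J$, by \eqref{low} and \eqref{param},
$\|DF_{<J}\|\lesssim2^{(1-\alpha)J}|I|^{1-\gamma}\le2^{(1-\sigma)J}$.

Since $\sigma>1$, for $J$ large \eqref{small} implies
\begin{equation}\label{quarter}
 \sup_{B_J}\|DF_{<J}\|+\sum_{j\ge J}\sup_{B_j}\|DF_j\|\le\frac14.
\end{equation}

\medskip\noindent\emph{Step 2: the balls are nested.}
Suppose that $B_J\supset\dots\supset B_m$, which is trivially true for $m=J$.
Let
\[
 U_m=\{z\in\C^d:|z-a|<\tfrac14\,2^{-m}\},\qquad z\in U_m,\qquad l\in\{m,m+1\}.
\]
By \eqref{quarter}, the map $z+F_{<l}=z+F_{<J}+\sum_{J\le j<l}F_j$ is
$\frac14$-Lipschitz on $B_m$. Since $\bar\theta^m=a_m+F_{<m}(\bar\theta^m)$, it
moves the centre of $B_m$ by at most
\[
 |z-a_m|+\|F_m(\bar\theta^m)\|\le\tfrac14\,2^{-m}+O(2^{-\sigma m})
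 \le\tfrac38\,2^{-m},
\]
for $J$ large. As $\frac38+\frac14\cdot\frac12=\frac12$, it is a contraction of
the concentric closed ball of radius $2^{-m-1}$. Hence $\theta^l(z)$ exists and
\begin{equation}\label{half}
 \|\theta^l(z)-\bar\theta^m\|\le2^{-m-1}\qquad(z\in U_m,\ l=m,m+1).
\end{equation}
Take $l=m+1$ and $z=a_{m+1}$, which lies in $U_m$ for $J$ large. We get
$\|\bar\theta^{m+1}-\bar\theta^m\|\le2^{-m-1}$, so $B_{m+1}\subset B_m$. By
induction, everything in this step holds for all $m\ge J$.

\medskip\noindent\emph{Step 3: the approximate flows converge in $C^n$.}
The maps $\theta^m,\theta^{m+1}:U_m\to B_m$ are holomorphic, being uniform
limits of Picard iterates. Subtracting their fixed point equations gives
\[
 \|\theta^{m+1}(z)-\theta^m(z)\|\le\tfrac43\sup_{B_m}\|F_m\|
 \lesssim2^{-\sigma m}\qquad(z\in U_m).
\]
By Cauchy's inequalities on $U_m$,
\[
 \|\nabla^k\theta^{m+1}(a)-\nabla^k\theta^m(a)\|\lesssim2^{(k-\sigma)m}
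 \qquad(0\le k\le n).
\]
These bounds are summable in $m$ and uniform in $a$. So the $X$-valued maps
$\theta^m$ converge on $\{|a|<J-1\}$, with their first $n$ derivatives.
Moreover $\nabla\theta^m=\mathrm{Id}+DF_{<m}(\theta^m)\nabla\theta^m$ and
$\|DF_{<m}\|\le\frac14$ on $B_m$, so
$\|\nabla\theta^m(a)-\mathrm{Id}\|\le\frac13$.

If instead $|a|>R$, then \eqref{decay} shows that $b_{<m}(\cdot+w_r)\to0$ on the
unit ball around $a$, uniformly in space and time. Hence $\theta^m(a)\to a$ in
$X$.

The two open regions cover $\R^d$. Thus $\Psi=\lim_m\theta^m$ exists
everywhere, and $\Psi-\id$ is a compactly supported $C^n$ map $\R^d\to X$ whose
derivative has norm at most $\frac13$. In particular
$\Psi-\id\in C^\gamma(I;C^n_x)$, and each $\Psi_t$ is a $C^n$ diffeomorphism of
$\R^d$ with a $\frac32$-Lipschitz inverse.

Set $\Phi_0=\id$, and define $\Phi_t=\Psi_t\circ\Phi_u$ for $t\in I$,
successively on the finitely many intervals $I$. The $\Phi_t$ are $C^n$
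diffeomorphisms, $\Phi-\id\in C^\gamma_tC^n_x$, and the inverses $\Phi_t^{-1}$
are Lipschitz uniformly in $t$.

\medskip\noindent\emph{Step 4: existence and uniqueness.}
A $\frac12$-H\"older path $\theta$ solves \eqref{yde} if and only if, for some
$C$ and all $s<t$,
\begin{equation}\label{local}
 |\theta_{s,t}-(T^wb)_{s,t}(\theta_s)|\le C|t-s|^{\gamma+1/2}.
\end{equation}
Indeed, sufficiency follows by summing over partitions. Necessity follows from
Lemma~\ref{young}, with $C\lesssim\|T^wb\|_{C^\gamma_tC^1_x}[\theta]_{1/2}$.

By the same lemma, $\theta^m(a)$ satisfies \eqref{local} on $I$ with $b_{<m}$ in
place of $b$. By \eqref{conv} and Step 3, the constants are bounded in $m$ and
we can pass to the limit. So $\Psi(a)$ is a solution on $I$ for every $a$. By
additivity of the integral, $t\mapsto\Phi_t(a)$ is a solution on $[0,1]$. It
satisfies \eqref{local} with $C$ independent of $a$, because
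$\sup_a[\Phi(a)]_\gamma<\infty$.

Finally, let $\theta$ be any solution on a subinterval of $[0,1]$, and put
$c_t=\Phi_t^{-1}(\theta_t)$. For $s<t$, the solutions $\theta$ and
$\Phi_\cdot(c_s)$ agree at time $s$. Applying \eqref{local} to both, we obtain
\[
 |c_t-c_s|\le C'\,|\theta_t-\Phi_t(c_s)|\le C''|t-s|^{\gamma+1/2},
\]
with constants independent of $s$ and $t$. Since $\gamma+\frac12>1$, the path
$c$ is constant. That is, $\theta_t=\Phi_t(\Phi_s^{-1}(\theta_s))$, which
proves (b).
\end{proof}

\begin{remark}
The proof never uses that $b$ is independent of time. Let
$b\in L^\infty_tB^\alpha_{\infty,\infty}$ be supported in a fixed compact subset
of $\R^d$. The bounds of Section~\ref{sec:tools} and the identity
\eqref{centred} then hold uniformly in time. Writing $b_j(r,\cdot)$ for $b_j$
under each time integral, and reading the ODEs in integral form, proves
Theorem~\ref{main} for such $b$. In \cite{GG} this extension is restricted to
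$\delta<1/2$.
\end{remark}

\end{document}
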